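\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[$F$-pure surface singularities and pairs]{A complete classification of $F$-pure surface singularities and of $F$-pure pairs with coefficients at least one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
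\keywords{$F$-singularities; surface pairs; imperfect fields; rational double points}
\subjclass[2020]{13A35, 14B05, 14J17}

\begin{document}

\begin{abstract}
We determine exactly which excellent normal surface singularities of positive characteristic are $F$-pure, with no assumption on the residue field. This includes equations for all $F$-pure rational double points that are not strongly $F$-regular. In the $F$-finite case we classify, more generally, the sharply $F$-pure and the strongly $F$-regular surface pairs with coefficients in $[1/2,1]$, in every characteristic. Apart from an explicit list in characteristic at most five, both properties are detected on one exceptional curve with its different. The bound $1/2$ is optimal for this criterion.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, Hara \cite{Har98} described the strongly $F$-regular and the $F$-pure normal surface singularities by means of their resolutions. The resolution graph does not decide whether a rational double point (RDP) is $F$-pure. That case is settled by applying Fedder's criterion \cite{Fed83} to Artin's equations \cite{Art77}; see \cite[Table 1]{LMM}.

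Kawakami and Sato \cite{KS26} recently took up the problem for $F$-finite rings with imperfect residue field. They characterize strong $F$-regularity. For $F$-purity, their Theorem B gives a necessary condition and a partial converse. The converse leaves out RDPs, the forms of $\widetilde D_4$, simple elliptic singularities, and cusps in characteristic two. The last three cases are discussed in \cite[Remark 4.4]{KS26}, while the $F$-pure RDPs are not determined.

In this paper we complete the classification, remove the $F$-finiteness hypothesis from it, and extend both classifications to pairs. For a local ring $R$, let $\widetilde R$ be the completion of its strict henselization. We call a curve over a field $k$ \emph{nodal} if its base change to $\bar k$ is reduced and has at worst ordinary double points. A \emph{line} is a curve isomorphic to $\PP^1_k$.

\begin{theo}\label{A}
Let $R$ be a two-dimensional excellent normal local domain of characteristic $p>0$ which is not regular. Let $k$ be the residue field of $\widetilde R$, and let $Z$ be the reduced exceptional curve of the minimal resolution of $\Spec\widetilde R$. Then $R$ is $F$-pure if and only if either $\widetilde R\cong k[[x,y,z]]/(f)$ for some $f$ in Table~\ref{table}, or $Z$ is nodal and is one of the following:
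\begin{enumerate}[label=\textup{(\arabic*)}]
\item A chain of lines.
\item A star of lines with three arms, whose determinants are
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(2,2,d)$ with $p>2$; $(2,3,3)$ or $(2,3,4)$ with $p>3$; $(2,3,5)$ with $p>5$; or
\item $(3,3,3)$ or $(2,3,6)$ with $p\equiv1\pmod 3$; $(2,4,4)$ with $p\equiv1\pmod4$.
\end{enumerate}
\item A $\widetilde D_4$ configuration, where $p>2$ and the double cover of the central line branched at the four intersection points is an ordinary elliptic curve.
\item A $\widetilde D_n$ configuration with $n\ge5$, where $p>2$.
\item A cycle of lines, or an irreducible rational curve with one node.
\item An ordinary elliptic curve.
\end{enumerate}
\end{theo}

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\toprule
$p$ & name & $f$\\
\midrule
$5$ & $E_8$ & $z^2+x^3+y^5+xy^4$\\
\midrule
$3$ & $E_6,\ E_7,\ E_8$ & $z^2+x^3+x^2y^2+h$, \quad $h=y^4,\ xy^3,\ y^5$\\
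    & $G_2$ & $z^2+x^3+x^2y^2+ay^3$\\
\midrule
$2$ & $E_6,\ E_7,\ E_8$ & $z^2+xyz+x^3+h$, \quad $h=y^2z,\ xy^3,\ y^5$\\
    & $F_4$ & $z^2+xyz+x^3+ay^4$\\
    & $D$ & $z^2+xyz+xy^2+x^n$\\
    & $C$ & $z^2+xyz+xy^2+ax^n$\\
    & $B$ & $z^2+xyz+ay^2+h$, \quad $h=x^n,\ x^{2m}+x^{2m+1},\ bx^{2m}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $n\ge2$, $m\ge1$, $a\in k\setminus k^p$ and $b\in k\setminus k^2(a)$.}\label{table}
\end{table}

A $\widetilde D_n$ configuration is a chain of $n-3$ lines with two $(-2)$-lines attached at each end. The rings in Table~\ref{table} are RDPs, named after Lipman's diagrams \cite[\S24]{Lip69}. The rows $B$, $C$, $F_4$ and $G_2$ exist only over imperfect fields. Isomorphisms are isomorphisms of rings, and we do not claim that different entries give different rings. The nodality of $Z$ cannot be weakened to geometric reducedness of its components. In particular, the criterion for cusps in \cite[Remark 4.4(1)]{KS26} needs a correction (Example~\ref{cusp}).

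We deduce Theorem~\ref{A} from a theorem on pairs. Let $\Delta$ be an effective $\Q$-divisor on $X=\Spec R$. Let $g\colon W\to X$ be a projective birational morphism from a normal surface, with reduced exceptional curve $E\ne\emptyset$, and let $\Delta_W$ be the strict transform of $\Delta$. We call $g$ a \emph{core} of $(X,\Delta)$ if $(W,E+\Delta_W)$ is dlt and one of the following holds:
\begin{itemize}
\item[(F)] $E$ is irreducible and $(K_W+E+\Delta_W)\cdot E<0$;
\item[(CY)] $K_W+E+\Delta_W$ is numerically trivial over $X$.
\end{itemize}
Every lc pair has a core (Lemma~\ref{exist}). For a klt pair, a core is a plt blow-up. We write $(K_W+E+\Delta_W)|_E=K_E+\Delta_E$, where $\Delta_E$ is the different.

We call $(X,\Delta)$ \emph{sporadic} if its base change to $\widetilde R$ is $(X'/G,\frac12D)$, where $X'$ is a singularity in Table~\ref{table}, $D$ is the reduced branch divisor of $X'\to X'/G$, and $G$ is trivial or generated by one of
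\[
\begin{array}{ll}
(x,y,z)\mapsto(x,y,-z) & (p=3,5),\\
(x,y,z)\mapsto(x,-y,z) & (p=3,\ \text{row }E_6),\\
(x,y,z)\mapsto(-x,-y,2z) & (p=5).
\end{array}
\]
Note that $D=0$ exactly when $G$ is trivial.

\begin{theo}\label{B}
Let $R$ be a two-dimensional Noetherian $F$-finite normal local domain of characteristic $p>0$. Let $(X=\Spec R,\Delta)$ be an lc pair whose nonzero coefficients lie in $[1/2,1]$, and choose any core.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $(X,\Delta)$ is sharply $F$-pure if and only if $(E,\Delta_E)$ is globally sharply $F$-split or $(X,\Delta)$ is sporadic. The two cases exclude each other.
\item $(X,\Delta)$ is strongly $F$-regular if and only if it is klt and $(E,\Delta_E)$ is globally sharply $F$-split.
\end{enumerate}
Both assertions become false, for $p=5$, if $1/2$ is replaced by a smaller constant.
\end{theo}

The condition on $(E,\Delta_E)$ can be checked over the separable closure of the residue field, where it is explicit. We call the points of the support of $\Delta_E$ \emph{marked}.

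\begin{theo}\label{C}
In Theorem~\ref{B}, suppose that the residue field $k$ is separably closed. Then $(E,\Delta_E)$ is globally sharply $F$-split if and only if $E$ is nodal, the marked points are $k$-rational, and one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is a line with at most two marked points.
\item $E$ is a line with three marked points, with coefficients $b_1,b_2,b_3$, and for some $e>0$ there are integers $0\le j_i\le(p^e-1)(1-b_i)$ which add up to $p^e-1$ without carries in base $p$.
\item $E$ is a line with four marked points, $p>2$, and the double cover branched at these points is ordinary.
\item $E$ is a chain of at least two lines, and either $p>2$ or $\Delta_E$ is integral.
\item $E$ is a cycle of lines.
\item $E$ is an ordinary elliptic curve.
\end{enumerate}
\end{theo}

For pairs, Hara and Watanabe \cite[Theorem 4.5]{HW02} treated reduced boundaries over algebraically closed fields. Klt pairs with standard coefficients are strongly $F$-regular when $p>5$ by \cite[Theorem 3.1]{HX15}; see \cite{DW22} for imperfect fields. Cascini, Gongyo and Schwede \cite{CGS16} proved the same for $p$ large in terms of the coefficients. These papers lift splittings from an exceptional curve, as Hara did, and the lifting step in our proof follows them. The main new point in Theorem~\ref{B} is the converse, with its exact list of exceptions. Over $\bar k$, Theorem~\ref{C} is essentially known; see \cite{Wat91,Har98}, and \cite{HT17} for the condition in (2) and its relation to Han's work on syzygy gaps.

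The difficulty in the converse is that a splitting of $(X,\Delta)$ need not restrict to $E$ in case (F). We first lower all coefficients to $1/2$. If the resulting curve is not $F$-split, a degree estimate shows that there is only one splitting up to units. Its index-one cover is then an RDP, whose equation we compute. This step develops the use of a generating Frobenius map in \cite[Lemma 2.5]{KS26}. If the resulting curve is $F$-split, we construct a retraction $W\to E$ and push the splitting down to $E$. The existence of the retraction is related to Y.~Tanaka's tautness theorem \cite{TanY}.

Section~\ref{s2} collects facts on Frobenius maps and on cores. Section~\ref{s3} proves Theorem~\ref{C} and compares splittings on $X$ and on $E$. Section~\ref{s4} derives Table~\ref{table} and proves Theorems~\ref{A} and~\ref{B}.

\section{Preliminaries}\label{s2}

\subsection{Notation and terminology}
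\begin{itemize}
\item $(R,\m,k)$ is a two-dimensional excellent normal local domain of characteristic $p>0$, and $X=\Spec R$. It is $F$-finite unless we say otherwise. We write $q=p^e$.
\item Pull-backs and intersection numbers of Weil divisors are Mumford's. Discrepancies are computed with them, so lc means numerically lc. Otherwise we follow \cite[Definition 2.8]{Kol13}. Klt surface singularities are rational, hence $\Q$-factorial (\cite[2.28]{Kol13}, \cite[Proposition 17.1]{Lip69}).
\item Let $Y\to X$ be a resolution and $M$ a Cartier divisor on $Y$. Suppose that $M\equiv K_Y+N+B$, where $N$ is nef over $X$, $B\ge0$, and the exceptional coefficients of $B$ are less than one. Then
\begin{equation}\label{van}
H^1(Y,\sO_Y(M))=0
\end{equation}
by \cite[Theorem 10.4]{Kol13}, since the non-exceptional part of $B$ is nef over $X$.
\item A pair $(V,D)$ is \emph{globally sharply $F$-split}, or \emph{split} for short, if the map $\sO_V\to F^e_*\sO_V(\lceil(q-1)D\rceil)$ splits for some $e>0$. We also use this for a reduced curve $V$ and a divisor $D$ in its regular locus. For $V=X$ it is sharp $F$-purity.
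\end{itemize}

\subsection{Frobenius maps}
A \emph{map of level $e$} is a nonzero additive map $\varphi\colon K(X)\to K(X)$ with $\varphi(a^qb)=a\varphi(b)$. By duality it determines a $\Q$-divisor $\Theta_{\varphi,V}$ on every normal projective birational model $V$ of $X$. We put $\Theta_\varphi=\Theta_{\varphi,X}$. We use the following standard facts (\cite[\S3]{HW02}, \cite{SS10}, \cite{ST14}).
\begin{itemize}
\item $(q-1)(K_V+\Theta_{\varphi,V})\sim0$, and $K_V+\Theta_{\varphi,V}$ is the pull-back of $K_X+\Theta_\varphi$. Every $\Theta$ with $(q-1)(K_X+\Theta)\sim0$ is of the form $\Theta_\varphi$.
\item For a Weil divisor $D$, we have $\varphi(\sO_V(D))\subset\sO_V$ if and only if $D\le(q-1)\Theta_{\varphi,V}$.
\item The other maps of level $e$ are the $\varphi(f\,\cdot)$, with divisor $\Theta_\varphi+\frac1{q-1}\dv f$. The iterates of $\varphi$ have the same divisor as $\varphi$.
\item If $\varphi(1)=1$, then all coefficients of $\Theta_{\varphi,V}$ are at most one.
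\end{itemize}
A \emph{splitting of $(X,\Delta)$} is a map $\varphi$ with $\varphi(1)=1$ and $\Theta_\varphi\ge\Delta$. One exists exactly when $(X,\Delta)$ is sharply $F$-pure, and then $(X,\Delta)$ is lc.

\begin{lem}\label{bc}
Let $R\to R'$ be a flat local homomorphism of normal local domains, not necessarily $F$-finite, such that $\m R'$ is the maximal ideal. Let $D\ge0$ be a Weil divisor with pull-back $D'$. Then $R\to F^e_*R(D)$ is pure if and only if $R'\to F^e_*R'(D')$ is pure.
\end{lem}
\begin{proof}
Let $I$ be the injective hull of $k$, with socle generator $\xi$. The first map is pure if and only if $\xi\otimes1\ne0$ in $I\otimes_RF^e_*R(D)$. The injective hull for $R'$ is $I\otimes_RR'$, and $\xi$ generates its socle. The corresponding module for $R'$ is obtained by the faithfully flat base change $F^e_*R\to F^e_*R'$, so the two conditions agree.
\end{proof}

\begin{lem}\label{sfr}
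Suppose that $\lfloor\Delta\rfloor=0$, and let $0\ne f\in\m$. Then $(X,\Delta)$ is strongly $F$-regular if and only if $(X,\Delta+\varepsilon\dv f)$ is sharply $F$-pure for some $\varepsilon>0$.
\end{lem}
\begin{proof}
The pair is strongly $F$-regular on the regular one-dimensional scheme $\Spec R_f$. So this is the usual criterion \cite[Theorem 3.9 and Corollary 3.10]{SS10}.
\end{proof}

We call $(X,\Delta)$ \emph{rigid} if there is a map $\varphi$ of level one with $\Theta_\varphi=\Delta$, $\varphi(R)=R$ and $\varphi(\m)\subset\m$.

\begin{lem}\label{rigid}
A rigid pair $(X,\Delta)$ is sharply $F$-pure, and no pair $(X,\Delta')$ with $\Delta'\gneq\Delta$ is sharply $F$-pure. In particular, $(X,\Delta)$ is not strongly $F$-regular.
\end{lem}
\begin{proof}
If $\varphi(u)=1$ with $u\in R$, then $\varphi(u\,\cdot)$ is a splitting. Any splitting of $(X,\Delta)$ is $\varphi^e(f\,\cdot)$ with $f\in R$. Since $\varphi^e(\m)\subset\m$, the element $f$ is a unit, so the divisor of the splitting is $\Delta$.
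\end{proof}

\subsection{Cores of surface pairs}

\begin{lem}\label{exist}
Every lc pair $(X,\Delta)$ has a core.
\end{lem}
\begin{proof}
Take a log resolution $V\to X$ which is not an isomorphism. Then $K_V+\Delta_V+\sum E_i\equiv\sum a_iE_i$, where the $E_i$ are the exceptional curves and $a_i\ge0$. If some $a_i$ is zero, put $G=0$. Otherwise choose $G=\sum g_iE_i$ with $-G$ ample. After perturbing and rescaling, we may assume that $g_i\le a_i$ for all $i$, with equality for exactly one $i$.

Put $N=\sum a_iE_i-G\ge0$. If $N\ne0$, some component $C$ of $N$ has $N\cdot C<0$, and then $(K_V+\Delta_V+\sum E_i)\cdot C<0$. By the contraction theorem for excellent surfaces \cite[\S4]{Tan18} we can contract $C$. The pair remains dlt and $-G$ remains nef. We repeat this until $N=0$. The result is a core, of type (CY) if $G=0$ and of type (F) otherwise.
\end{proof}

From now on the nonzero coefficients of $\Delta$ are at least $1/2$. Let $g\colon W\to X$ be a core and $\mu\colon Y\to W$ the minimal resolution. At each point, $(W,E+\Delta_W)$ is snc or plt. So the components of $E$ are regular, and the singular points of $E$ are regular points of $W$ outside $\Delta_W$.

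At a regular point $P$ of $E$, the pair $(W,E)$ is plt, and we use the description in \cite[3.35, 3.36]{Kol13}. The curves over $P$ are copies $C_1,\dots,C_s$ of $\PP^1_{k(P)}$, with $s\ge0$. With the strict transform of $E$, which we identify with $E$, they form an snc chain $E,C_1,\dots,C_s$ whose double points are $k(P)$-rational. Let $n_P=\det(C_1,\dots,C_s)$ be the determinant of the negative of the intersection matrix over $k(P)$. The different of $(W,E)$ has coefficient $1-1/n_P$ at $P$.

For a Weil divisor $G$ on $W$ with no component in $E$, put $G|_E=\mu^*G|_E$. Inverting the intersection matrix shows that its coefficient at $P$ is
\begin{equation}\label{coef}
(G_Y\cdot E)_P+\frac1{n_P}\sum_{j=1}^s(G_Y\cdot C_j)\det(C_{j+1},\dots,C_s)\ \in\ \frac1{n_P}\Z,
\end{equation}
where $G_Y$ is the strict transform. Define $B$ by $K_Y+E+B=\mu^*(K_W+E+\Delta_W)$, so that $\Delta_E=B|_E$.

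\begin{lem}\label{local}
Let $P$ be a regular point of $E$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item At most one component $D$ of $\Delta_W$ contains $P$, and then $D|_E$ has coefficient $1/n_P$ at $P$. If $c$ is the coefficient of $D$ (with $c=0$ if there is no such $D$), then $\Delta_E$ has coefficient $1-(1-c)/n_P$ at $P$.
\item At most one component of $B$ meets $E$ at $P$, and it does so transversally. The coefficients of the $C_j$ in $B$ lie in $[0,1)$. This remains true if $c$ is replaced by any number in $[0,1)$.
\end{enumerate}
Moreover, $H^0(E,\sO_E)=k$.
\end{lem}
\begin{proof}
At an snc point, (1) and (2) are clear. At a plt point, $\Delta_E=\sum(1-1/n_P)P+\Delta_W|_E$ has coefficient less than one. As the coefficients of $\Delta$ are at least $1/2$, \eqref{coef} gives (1). It also shows that $D_Y$ meets the chain $E,C_1,\dots,C_s$ only in its last member, and transversally. The coefficients of the $C_j$ are affine functions of $c$. They lie in $[0,1)$ for $c=0$ and equal $1$ for $c=1$. This proves (2).

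Finally $-E=K_Y-(K_Y+E+B)+B$, so $H^1(Y,\sO_Y(-E))=0$ by \eqref{van}. Hence $R\to H^0(E,\sO_E)$ is surjective.
\end{proof}

The map $R\to\widetilde R$ is regular, and $\widetilde R$ is $F$-finite. This base change preserves discrepancies, reduced divisors, cores and differents. (In type (F), the curve $E$ stays regular and connected.) By Lemmas~\ref{bc} and~\ref{sfr}, it does not affect sharp $F$-purity or strong $F$-regularity. We therefore work mostly in the following situation.

\begin{setting}\label{set}
$R$ is complete and $F$-finite, $k$ is separably closed, the nonzero coefficients of $\Delta$ lie in $[1/2,1]$, and $g\colon W\to X$ is a core of $(X,\Delta)$.
\end{setting}

In this setting a non-exceptional prime divisor on $W$ or $Y$ is finite over $X$, so it has exactly one closed point.

\begin{lem}\label{principal}
In Setting~\ref{set}, let $g$ be of type \textup{(F)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
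\item For every closed point $P\in E$ there is a prime divisor $D_P$ on $W$ with $D_P|_E=P/n_P$.
\item If $G$ is a Weil divisor not containing $E$, and $G|_E=\dv h$ with $h\in k(E)^*$, then $G=\dv f$ for some $f\in K(X)$ with $f|_E=h$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take a curve on $Y$ transversal to $C_s$ at a general $k(P)$-point, or transversal to $E$ at $P$ if $s=0$.

In (2), the coefficient of each $C_1$ in $\mu^*G$ is an integer. The equations $\mu^*G\cdot C_j=0$ then show successively that $\mu^*G$ is integral. It is numerically trivial, and $X$ is klt, hence rational. So it is principal by \cite[Theorem 12.1]{Lip69}. Multiplying $f$ by a unit of $R$ gives $f|_E=h$.
\end{proof}

\section{Frobenius splitting of exceptional curves}\label{s3}

\subsection{The criterion on the curve}
Put $T=\lceil(q-1)\Delta_E\rceil$. The curve $E$ is Gorenstein and $H^0(E,\sO_E)=k$. By Serre duality, $\sO_E\to F^e_*\sO_E(T)$ splits if and only if Frobenius sends a generator of the one-dimensional space $H^1(E,\omega_E)$ to a nonzero element of $H^1(E,\omega_E^q(T))$. This condition on $(E,T)$ is unchanged by any extension of $k$ (cf.~\cite[\S2]{GLP}). In particular, $(E,\Delta_E)$ is split if and only if it is split over the separable closure.

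Maps $F^e_*\sO_E(T)\to\sO_E$ correspond to sections of $\omega_E^{1-q}(-T)$. A splitting vanishes identically on no component of $E$. So if there is one, then
\begin{equation}\label{nef}
-(q-1)K_E-T\ \text{ is nef.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that the pair is split. Then $E_{\bar k}$ is $F$-split, so it is reduced and its singularities are unions of coordinate axes \cite{GW77}. Being Gorenstein, it is nodal. Since $E_{\bar k}\to E$ is a universal homeomorphism, the regular components of $E$ are geometrically unibranch, hence smooth.

A marked point $P$ becomes a point of multiplicity $\deg P$, a power of $p$. Its coefficient in $\Delta_E$ is at least $1/2$, so splitting forces $\deg P\cdot\lceil(q-1)/2\rceil\le q-1$. This gives $\deg P=1$, also when $p=2$.

We may therefore assume that $E$ is nodal with rational marked points, and then that $k=\bar k$. The divisor $-(K_E+\Delta_E)$ is nef, and it is numerically trivial if $E$ is reducible. So $E$ is a line with at most four marked points, a chain of lines, a cycle of lines, or an elliptic curve. In the last two cases $\Delta_E=0$.

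An elliptic curve is split if and only if it is ordinary. A line with at most two marked points has the toric splitting. With four marked points all coefficients are $1/2$, and (3) is Watanabe's criterion (\cite{Wat91}, \cite[Proposition 2.11]{KS26}).

For a chain, \eqref{nef} forces $(q-1)\Delta_E$ to be integral. Each end carries one point of coefficient $1$ or two points of coefficient $1/2$, so the condition in (4) is necessary. In cases (4) and (5), $(p-1)(K_E+\Delta_E)\sim0$. A generator gives a map $\psi$ with $\psi(1)\in k$. On a branch through a node, with coordinate $t$, the generator is $h(t)(dt/t)^{1-p}$ with $h(0)\ne0$. Hence $\psi(1)=h(0)^{1/p}\ne0$.

For three points, write $T=\sum t_iP_i$. Sections of $\omega_E^{1-q}(-T)$ are the binary forms of degree $2q-2$ divisible by $x^{t_1}y^{t_2}(x+y)^{t_3}$. Such a form gives a splitting, up to a scalar, exactly when it contains $(xy)^{q-1}$. These forms are spanned by
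\[
x^{q-1-j_1}y^{q-1-j_2}(x+y)^{q-1-j_3},\qquad j_i\le q-1-t_i,\quad j_3\ge0,\quad \textstyle\sum j_i=q-1.
\]
The coefficient of $(xy)^{q-1}$ here is $\binom{j_1+j_2}{j_1}$ if $j_1,j_2\ge0$, and zero otherwise. Lucas's theorem gives (2).
\end{proof}

For $b_i=1-1/d_i$, condition (2) holds exactly for the triples $(d_1,d_2,d_3)$ and primes in Theorem~\ref{A}(2); see \cite{Wat91} or \cite[Proposition 2.11]{KS26}. The next lemma says that a log Fano curve with standard coefficients can fail to be split only if its degree is very small.

\begin{lem}\label{gap}
In Setting~\ref{set}, let $g$ be of type \textup{(F)}, and suppose that $\Delta_E=\sum_P(1-1/d_P)P$ with integers $d_P\ge1$. Put $\eta=-\deg(K_E+\Delta_E)>0$. If $(E,\Delta_E)$ is not split, then $p\le5$ and
\[
(p-1)\eta\le\frac{\deg P}{d_P}\qquad\text{for every closed point }P\in E.
\]
\end{lem}
\begin{proof}
The curve $E$ is a regular conic. It is a line as soon as it has a divisor of odd degree \cite[Lemma 10.6]{Kol13}. The marked points have total degree at most three.

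Suppose that their total degree is at most two. By Theorem~\ref{C}, either $E$ is not a line or there is a marked point of degree two. In both cases $p=2$, as $k$ is separably closed. Moreover $\Delta_E=(1-1/d)Q$ with $\deg Q=2$ and $d\ge1$, so $\eta=2/d$. This settles $P=Q$. For $P\ne Q$, either $E$ is not a line and $\deg P\ge2$, or $d\ge2$. In both cases $\eta\le\deg P$.

Suppose that the total degree is three, so that $E$ is a line. List the indices of the marked points as $2\le d_1\le d_2\le d_3$, each repeated according to the degree of the point. Then $\eta=\sum1/d_i-1\le1/d_3$, which settles $p=2$. For odd $p$ there are three non-split cases:
\begin{itemize}
\item $p=3$ and $\Delta_E=\frac12Q$ with $\deg Q=3$, where $2\eta=1$;
\item $p=3$ and the type is $(2,3,d)$ with $3\le d\le5$, where $2\eta=\frac2d-\frac13\le\frac1d$;
\item $p=5$ and the type is $(2,3,5)$, where $4\eta=\frac2{15}\le\frac15$.
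\end{itemize}
The inequality holds in each of them.
\end{proof}

\subsection{Restricting and lifting splittings}
We work in Setting~\ref{set}. Let $A\ge0$ be a divisor on $Y$ with no component in $E$. Sections of $(1-q)(K_Y+E)-A$ correspond to maps $F^e_*\sO_Y(A)\to\sO_Y$ which send $F^e_*\sO_Y(A-E)$ into $\sO_Y(-E)$. Restricting the section to $E$ corresponds to restricting the map.

\begin{lem}\label{restrict}
If $\varphi$ is a splitting of $(X,\Delta)$ with $\Theta_{\varphi,W}\ge E$, then $(E,\Delta_E)$ is split. If $g$ is of type \textup{(CY)}, every splitting satisfies this inequality.
\end{lem}
\begin{proof}
We have $\Theta_{\varphi,Y}\ge E+B$. So $\varphi$ restricts to $E$ with $A=\lceil(q-1)B\rceil$, and $A|_E\ge(q-1)\Delta_E$. In type (CY) we have $\Theta_{\varphi,W}=E+\Delta_W+g^*(\Theta_\varphi-\Delta)\ge E$.
\end{proof}

\begin{prop}\label{lift}
If $(E,\Delta_E)$ is split, then $(X,\Delta)$ has a splitting $\varphi$ with $\Theta_{\varphi,W}\ge E$.
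\end{prop}
\begin{proof}
Let $\psi$ split $\sO_E\to F^e_*\sO_E(T)$, with $T=\lceil(q-1)\Delta_E\rceil$. We first adjust the coefficients of $\Delta$. Let a component of $\Delta_W$ have coefficient $c$ and meet $E$ at $P$. Put $m=\lfloor(q-1)(1-c)/n_P\rfloor$, so that $T$ has coefficient $q-1-m$ at $P$. Replace $c$ by
\[
c'=1-\frac{n_Pm}{q-1}\quad\text{if }m>0,\qquad c'=1-\frac1q\quad\text{if }m=0.
\]
Call the new divisors $\Delta'$, $B'$ and $\Delta'_E$. The coefficient of $\Delta'_E$ at $P$ is $1-m/(q-1)$ or $1-1/(qn_P)$, respectively. At the other points we have $\lfloor q(1-1/n_P)\rfloor=\lceil(q-1)(1-1/n_P)\rceil$. It follows that
\[
\lfloor q\Delta'\rfloor\ge(q-1)\Delta,\qquad\lfloor q\Delta'_E\rfloor=T,\qquad(q-1)\Delta'_E\le T.
\]

By \eqref{nef} and the last inequality, $-(K_Y+E+B')$ is nef over $X$. By Lemma~\ref{local}(2), $B'\ge0$ and $\lfloor qB'\rfloor|_E=T$. Put $M=(1-q)(K_Y+E)-\lfloor qB'\rfloor$. Then
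\[
M-E=K_Y-q(K_Y+E+B')+\{qB'\},
\]
so $H^1(Y,\sO_Y(M-E))=0$ by \eqref{van}. Hence $\psi$ lifts to a map $\varphi$ with $(q-1)\Theta_{\varphi,Y}\ge(q-1)E+\lfloor qB'\rfloor$. The element $\varphi(1)\in R$ restricts to $1$ on $E$, so it is a unit. Dividing by it gives the required splitting.
\end{proof}

\subsection{Case of cores of type (F)}
Throughout this subsection we are in Setting~\ref{set}, and $g$ is of type (F). Put $\Delta^0=\frac12\lceil\Delta\rceil\le\Delta$. Then $g$ is also a core of the klt pair $(X,\Delta^0)$, and
\[
\Delta^0_E=\sum_P\Bigl(1-\frac1{d_P}\Bigr)P,\qquad
d_P=\begin{cases}2n_P&\text{if $P$ lies on $\Delta_W$,}\\ n_P&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{bad}
Suppose that $(X,\Delta)$ is sharply $F$-pure and $(E,\Delta_E^0)$ is not split. Then $p\le5$, $\Delta=\Delta^0$, and $(X,\Delta)$ is rigid.
\end{prop}
\begin{proof}
The pair $(X,\Delta^0)$ is sharply $F$-pure. Since $\lceil\frac{q-1}2\rceil\ge p^{e-1}\lceil\frac{p-1}2\rceil$, its defining map of level $e$ factors through the one of level one. So it has a splitting of level one.

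We claim that every such splitting $\varphi$ has $\Theta_\varphi=\Delta^0$. Otherwise let $D$ be a component of $\Theta_\varphi-\Delta^0$, and let its strict transform $D_W$ meet $E$ at $P$. The coefficient of $D$ is at least $\frac1{2(p-1)}$ if $D$ is a component of $\Delta$, and at least $\frac1{p-1}$ if it is not. Also $D_W\cdot E\ge\deg P/n_P$ by \eqref{coef}. Let $\Theta_W$ be the strict transform of $\Theta_\varphi$. Lemma~\ref{gap} gives $p\le5$ and
\[
(K_W+E+\Theta_W)\cdot E\ \ge\ \deg(K_E+\Delta^0_E)+\frac{\deg P}{(p-1)d_P}\ \ge\ 0.
\]
The left-hand side is $(1-\theta)E^2$, where $\theta$ is the coefficient of $E$ in $\Theta_{\varphi,W}$. Thus $\theta\ge1$. By Lemma~\ref{restrict}, $(E,\Delta^0_E)$ is split. This contradiction proves the claim.

If $\varphi(f)=1$ for some $f\in\m$, then $\varphi(f\,\cdot)$ violates the claim. So the ideal $\varphi(\m)$ lies in $\m$, and $(X,\Delta^0)$ is rigid. Lemma~\ref{rigid} gives $\Delta=\Delta^0$.
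\end{proof}

For the other case we need a retraction of $W$ onto $E$.

\begin{lem}\label{retract}
Suppose that $(E,\Delta_E^0)$ is split and has three marked points. Then there is a morphism $u\colon W\to E$ with $u|_E=\mathrm{id}$ and the following properties. For every closed point $P$, we have $u^*P=n_PD_P$ with $D_P$ prime. Every component of $\Delta_W$ is one of the $D_P$.
\end{lem}
\begin{proof}
By Theorem~\ref{C}, $E$ is a line with rational marked points $P_1,P_2,P_3$. Write $n_i,d_i$ for $n_{P_i},d_{P_i}$. The triple $(d_1,d_2,d_3)$ and $p$ are as in Theorem~\ref{A}(2)(i). Choose prime divisors $D_i$ with $D_i|_E=P_i/n_i$, taking the component of $\Delta_W$ through $P_i$ when there is one. We will move some of the $D_i$ so that the $n_iD_i$ lie in one pencil.

Put $\delta_i=1$ if $D_i$ is not a component of $\Delta_W$ and $p\nmid n_i$. Put $\delta_i=0$ otherwise. Then $(1+\delta_i)/n_i=2/d_i$, except possibly for $i=3$ in type $(2,2,d)$. In all cases
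\begin{equation}\label{two}
\sum_{i=1}^3\frac{1+\delta_i}{n_i}>2.
\end{equation}

\emph{Step 1: leading coefficients.} Choose $w\in K(X)$ with $\dv w=E+G$, where $G$ does not contain $E$, and put $L=G|_E$. Then $\deg L=-E^2>0$, and the fractional part of $L$ is supported on the $P_i$. For a Weil divisor $A$ not containing $E$, put $V_j(A)=H^0(W,\sO_W(A-jE))$. The map
\begin{equation}\label{lead}
V_j(A)\longrightarrow H^0(E,\lfloor A|_E+jL\rfloor),\qquad f\longmapsto(f/w^j)|_E,
\end{equation}
has kernel $V_{j+1}(A)$. It is surjective. Indeed, suppose that $\dv h+A|_E+jL=\sum a_PP/n_P\ge0$. By Lemma~\ref{principal}, $\sum a_PD_P-A-jG=\dv f'$ with $f'|_E=h$, for any $D_P$ as in that lemma. Then $f'w^j$ is a preimage of $h$.

\emph{Step 2: the linear problem.} By Lemma~\ref{principal} there are $s_1,s_2\in K(X)$ and $s_3=1$ such that $\dv s_i=n_iD_i-n_3D_3$ and the restrictions $\bar s_i$ to $E$ have sum zero. We claim that for every $j\ge1$ the map
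\begin{equation}\label{lin}
\bigoplus_{i=1}^3H^0\bigl(E,\lfloor\delta_iP_i/n_i+jL\rfloor\bigr)\longrightarrow H^0\bigl(E,P_3+\lfloor jL\rfloor\bigr),\qquad(h_i)\longmapsto\sum\bar s_ih_i,
\end{equation}
is surjective. Put $\ell=\deg\lfloor jL\rfloor$. If $\ell\le-2$, the target is zero. If $\ell\ge0$, the claim holds because the $\bar s_i$ span $H^0(E,P_3)$. If $\ell=-1$, the target is one-dimensional and each summand maps injectively, so we need one nonzero summand. If all summands vanish, then $\{jL\}$ has coefficient at most $1-(1+\delta_i)/n_i$ at $P_i$. By \eqref{two} this gives $\deg(jL)<0$, which is false.

\emph{Step 3: successive approximation.} Put $e_i=n_i$ if $\delta_i=1$, and $e_i=1$ otherwise, so that $p\nmid e_i$. For $f_i\in V_1(\delta_iD_i)$ put
\[
\Phi=\sum_is_i(1+f_i)^{e_i}\in V_1(n_3D_3).
\]
Suppose that $\Phi\in V_j(n_3D_3)$. Add to each $f_i$ an element of $V_j(\delta_iD_i)$ with image $h_i$ under \eqref{lead}. This changes the image of $\Phi$ by $\sum e_i\bar s_ih_i$. Since \eqref{lead} and \eqref{lin} are surjective, we can arrange that $\Phi\in V_{j+1}(n_3D_3)$.

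The $V_j(A)$ are decreasing submodules of a finite module over the complete ring $R$, with zero intersection. By Chevalley's lemma they tend to zero $\m$-adically. So the process converges to a solution of $\Phi=0$.

Put $s_i'=s_i(1+f_i)^{e_i}$ and $D_i'=D_i+\dv(1+f_i)$. The divisor $D_i'$ is effective and $D_i'|_E=P_i/n_i$, so it is prime. It equals $D_i$ if $\delta_i=0$. The $s_i'$ are sections of the line bundle $\sO_W(n_3D_3)$, with pairwise disjoint divisors $n_iD_i'$, and $\sum s_i'=0$. After choosing a coefficient field of $R$, they define a morphism $u\colon W\to\PP^1_k$ which is an isomorphism on $E$. Its fibre over $P_i$ is $n_iD_i'$. Every other fibre $u^*P$ restricts to $P$ on $E$, so it is prime.
\end{proof}

\begin{prop}\label{good}
Suppose that $(X,\Delta)$ is sharply $F$-pure and $(E,\Delta_E^0)$ is split. Then $(E,\Delta_E)$ is split.
\end{prop}
\begin{proof}
The two pairs have the same marked points, and there are at most three. By Theorem~\ref{C} we may assume that there are three. Take $u$ and the $D_P$ from Lemma~\ref{retract}, and regard $k(E)$ as a subfield of $K(X)$ through $u$.

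In Step 1 above, write $G|_E=\sum a_PP/n_P$. Then $G-\sum a_PD_P$ is principal by Lemma~\ref{principal}. So we may choose $w$ with $\dv w=E+\sum a_PD_P$. The completion of $K(X)$ along $E$ is $k(E)((w))$. We write $f=\sum_jf_jw^j$ for the expansion of $f\in K(X)$.

\emph{Claim.} Suppose that near $P$ the function $f$ has poles only along $E$ and $D_P$, and that $\ord_{D_P}f\ge-m$. Then $\ord_{D_P}(f_jw^j)\ge-m$ for all $j$.

To see this, let $j=\ord_Ef$. Restricting $\dv(f/w^j)$ to $E$ gives $n_P\ord_Pf_j\ge-m-ja_P$, which is the assertion for this $j$. Near $P$, the divisor of $f_jw^j$ is supported on $E\cup D_P$. So $f-f_jw^j$ satisfies the same hypotheses, and the claim follows by induction.

Let $\varphi$ be a splitting of $(X,\Delta)$ of level $e$, and define
\[
\psi\colon k(E)\to k(E),\qquad\psi(h)=\varphi(h)_0.
\]
Then $\psi$ is additive, $\psi(a^qh)=a\psi(h)$, and $\psi(1)=1$. It remains to show that $\psi$ maps $\sO_E(\lceil(q-1)\Delta_E\rceil)$ into $\sO_E$.

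Let $h$ be a local section at $P$. Put $n=n_P$, and let $c$ be the coefficient of $D_P$ in $\Delta_W$. On $W$, the only pole of $h$ near $P$ is along $D_P$, and its order is at most
\[
n\Bigl\lceil\frac{(q-1)(n-1+c)}n\Bigr\rceil\le q(n-1)+\lceil(q-1)c\rceil.
\]
Since $\Theta_\varphi\ge\Delta$, the function $\varphi(h)$ satisfies the hypotheses of the claim with $m=n-1$. Thus $n\ord_P\psi(h)\ge-(n-1)$, and $\psi(h)$ is regular at $P$.
\end{proof}

\section{Classification over arbitrary residue fields}\label{s4}

\subsection{\texorpdfstring{$F$}{F}-pure rational double points}
In this subsection $k$ is any separably closed field of characteristic $p\le5$, and $S=k[[x,y,z]]$. Consider the condition
\begin{equation}\label{star}
f^{p-1}\equiv c\,(xyz)^{p-1}\pmod{(x^p,y^p,z^p)}\quad\text{for some }c\in k^*.
\end{equation}
It says that $f^{p-1}$ generates the socle of $S/\m_S^{[p]}$. So it does not depend on the coordinates, the coefficient field, or the generator of $(f)$. If $k$ is $F$-finite and $S/(f)$ is normal, Fedder's description of Frobenius maps \cite{Fed83} shows that \eqref{star} holds if and only if $(\Spec S/(f),0)$ is rigid.

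\begin{prop}\label{forms}
Up to isomorphism, the RDPs $S/(f)$ satisfying \eqref{star} are exactly the rings in Table~\ref{table}. Suppose that a cyclic group of order dividing $p-1$ acts on such a ring, trivially on its residue field. Then the isomorphism can be chosen so that the action is diagonal in $x,y,z$.
\end{prop}

\begin{proof}
We use three observations.

(a) Suppose that $f=\sum u_im_i$ with $u_i\in S$ and monomials $m_i$. Suppose that $u_0,\dots,u_t$ are units and the exponent vectors of $m_1/m_0,\dots,m_t/m_0$ are linearly independent modulo $p$. Then multiplying $f,x,y,z$ by units makes $u_0=\dots=u_t=1$. Indeed, the relevant homomorphism of tori is smooth and surjective, and $S$ is strictly henselian. This applies to the four monomials of each $E$-equation in Table~\ref{table}: the determinant is $\pm1$ for $p=2$, and $\pm2$ or $\pm4$ otherwise. To reach such an equation, it therefore suffices that $f$ lies in the ideal of its four monomials and contains all four.

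(b) By Cohen's structure theorem, units of $S$ whose residues are $p$-independent lie in a common coefficient field.

(c) Suppose that $z^2$ occurs in $f$, and that for some $r\ge1$ all monomials of $f$ have weight at least $2r+2$ for the weights $(r,1,r+1)$. Then $S/(f)$ is not an RDP. Indeed, assume it is normal and let $V$ be the normalized blow-up of $(x,y^r)$. The equation $f=0$ shows that $z/(xy)$ is regular on the intersection of the two charts. Its class in $H^1(V,\sO_V)$ maps to the nonzero class $[z/(xy)]\in H^2_\m(S/(f))$.

Now let $S/(f)$ be an RDP satisfying \eqref{star}. If $p$ is odd, we may write $f=z^2+g(x,y)$. Then \eqref{star} becomes
\[
g^{(p-1)/2}\equiv c\,(xy)^{p-1}\pmod{(x^p,y^p)},\qquad c\in k^*,
\]
and $g$ has order two or three by (c).

\smallskip
\textbf{Case 1: $p=5$.} The square of the initial form of $g$ lies in $(x^5,y^5)$. This excludes quadrics. It also excludes the cubics equivalent over $\bar k$ to $x^2y$ or $xy(x+y)$. So the initial form is a cube, over $\bar k$ and hence over $k$. Weierstrass preparation and a translation of $x$ give $g=U\cdot(x^3+\alpha(y)x+\beta(y))$, with $U$ a unit, $\ord\alpha\ge3$ and $\ord\beta\ge4$. Modulo $(x^5,y^5)$ we have $(g/U)^2\equiv2\alpha x^4+2\beta x^3$. Hence $\ord\alpha=4$ and $\ord\beta\ge5$. By (c), $\ord\beta=5$, and (a) gives $E_8$.

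\smallskip
\textbf{Case 2: $p=3$.} After exchanging $x$ and $y$ if necessary, $g=Ux^3+Vx^2y^2+Ay^3$ with units $U,V$. By (a) we may take $U=V=1$. If the residue of $A$ is not a cube, (b) gives $G_2$.

Otherwise a linear change makes the cubic part of $g$ equal to $x^3$, so that $g\in(x^3,x^2y^2,xy^3,y^4)$.
\begin{itemize}
\item If $y^4$ occurs, a substitution $y\mapsto y+\lambda x$ removes $xy^3$, and (a) gives $E_6$.
\item If $xy^3$ occurs and $y^4$ does not, Hensel's lemma gives a root $t\in k[[y]]$ of $y^{-5}g(ty^2,y)$. After $x\mapsto x+ty^2$, the series $g$ is divisible by $x$. So $g\in(x^3,x^2y^2,xy^3)$, and we get $E_7$.
\item If neither occurs, then $y^5$ occurs by (c). A substitution $y\mapsto y+\lambda x$ removes $xy^4$, and we get $E_8$.
\end{itemize}

Cases 1 and 2 can be carried out equivariantly. Start with an invariant coefficient field and with $f,x,y,z$ eigenvectors. A linear form whose square or cube is an initial form above is an eigenvector. The Weierstrass factorizations and the translations are unique, hence equivariant. A linear change mixing $x$ and $y$ is needed only when they have the same character. The units in (a) and (b) can be taken invariant, and both steps can be performed in the ring of invariants. For $p=2$ the group is trivial. This proves the last assertion of the proposition.

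\smallskip
\textbf{Case 3: $p=2$ and $f=Q+x^2H$, where}
\[
Q(y,z)=z^2+xyz+Ay^2,\qquad H\in S,\qquad A=x\ \text{ or }\ A=a\in k\setminus k^2.
\]
The equations $f_y/x=z+xH_y=0$ and $f_z/x=y+xH_z=0$ have a solution with $y,z\in xk[[x]]$. Translating by it, we get
\[
f=Q+x^2(H_1y^2+H_2yz+H_3z^2)+h(x),\qquad H_i\in S,\quad h\in x^2k[[x]].
\]
The first two summands equal $Q\bigl(y+x\beta z,\ z+x(\gamma y+\delta z)\bigr)$ provided that
\[
\gamma+\gamma^2=H_1,\qquad\delta+x\beta\gamma=H_2,\qquad\beta+A\beta^2+\delta^2+x\beta\delta=H_3.
\]
This system is solvable in $k$ and has invertible Jacobian, so it is solvable in $S$. We may thus assume that $f=Q+h(x)$. By normality, $h=x^nv$ with $n\ge2$ and $v\in k[[x]]^*$.

The form $Q$ is the norm of $z+y\theta$, where $\theta^2+x\theta+A=0$. So we may multiply $v$ by any unit value of $Q$ on $k[[x]]^2$.

If $A=x$, these values include $k^{*2}$ and $Q(t,1)=1+x(t+t^2)$, hence all of $1+xk[[x]]$. This gives the rows $D$ and $C$.

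Let $A=a$. If $n$ is odd, write $v=\lambda^n$, take $\lambda x$ and $y/\lambda$ as coordinates, and apply (b) to $a\lambda^2$. This gives $h=x^n$. If $n=2m$ and $v(0)\notin k^2(a)$, then (b) gives $h=bx^{2m}$. If $n=2m$ and $v(0)\in k^2(a)=k^2+ak^2$, we can make $v(0)=1$. The values $Q(xt,1)=1+x^2(t+at^2)$ then reduce $v$ to $1+cx$. If $c\ne0$, the substitution $(x,y,z)\mapsto(c^{-1}x,c^{1-m}y,c^{-m}z)$ replaces $c$ by $1$ and $a$ by $ac^2$. This gives the row $B$.

\smallskip
\textbf{Case 4: $p=2$ in general.} By \eqref{star} and (a), after permuting the variables we have $f=z^2+xyz+Ay^2+Hx^2$ with $A,H\in S$. If the residue of $A$ or of $H$ is not a square, (b) puts us in Case 3. Otherwise a linear change makes the quadratic part equal to $z^2$. Let $f_3$ be the cubic part of $f(x,y,0)$. It is nonzero by (c). Irreducible binary forms over $k$ have degree a power of two, so $f_3$ has a simple linear factor or is a multiple of a cube.

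Suppose that $x$ is a simple factor. By Hensel's lemma, a substitution $x\mapsto x+h(y)$ with $h\in(y^2)$ makes $f(0,y,0)=0$. Now $f_x(0,y,0)$ has order two and $f_z(0,y,0)\in(y^2)$. So a substitution $x\mapsto x+zh'(y)$ makes $f_z(0,y,0)=0$. Then $f\in(z^2,xyz,xy^2,x^2)$. Applying (a) to the first three monomials puts us in Case 3 with $A=x$.

Suppose that $f_3=\lambda x^3$. By Weierstrass preparation, $f=z^2+\beta z+G$ with $\beta,G\in k[[x,y]]$. The quadratic part $\beta_{(2)}$ of $\beta$ contains $xy$. Hence $\beta=\beta_1\beta_2$, where the factors have independent linear parts.

If $x\nmid\beta_{(2)}$, then multiplication by $\beta_{(2)}$ on $k[x,y]/(x^3)$ is bijective from degree $d$ to degree $d+2$, for $d\ge2$. For $d=2$, the additive map $h\mapsto h^2+\beta_{(2)}h$ has bijective differential, so it is surjective on $k$-points. We can thus solve $h^2+\beta h+G\equiv0\pmod{x^3}$ degree by degree, with $h\in(x,y)^2$. Substitute $z\mapsto z+h$ and take $\beta_1$ as the coordinate $y$. Then $f$ is a combination of $z^2,xyz,y^2z,x^3$ with unit coefficients. This gives $E_6$.

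If $x\mid\beta_{(2)}$, we may choose coordinates with $\beta=xy$, keeping $f_3$ a multiple of $x^3$. Write
\[
G=g_1(x)+g_2(y)+xy\bigl(h_1(x)+h_2(y)+xyH\bigr),\qquad\ord h_i\ge2,
\]
and solve $t^2+t=H$ in $k[[x,y]]$. The substitution $z\mapsto z+h_1+h_2+xyt$ gives
\[
f=z^2+xyz+Ux^3+g(y),\qquad U\text{ a unit},\quad\ord g\ge4.
\]
By (c), $\ord g\le5$. Order five gives $E_8$. Order four with non-square leading coefficient gives $F_4$, by (a) and (b).

There remains $g=\alpha^2y^4+\cdots$ with $\alpha\ne0$. After $z\mapsto z+\alpha y^2$, the initial part of $f$ for the weights $(6,4,9)$ is $z^2+U(0)x^3+\alpha xy^3$. The following substitutions preserve it. As in Case 2, $x\mapsto x+t(y)y^2$ makes $f(0,y,0)=0$. Then $f_x(0,y,0)$ has order three and $f_z(0,y,0)\in(y^3)$, so $x\mapsto x+zh(y)$ makes $f\in(x,z^2)$. The only monomials of $f$ that can lie outside $(z^2,xyz,x^3,xy^3)$ are now $x^2z$ and $x^2y^2$. Let $c\ne0$ be the coefficient of $xyz$. The substitution $y\mapsto y+\lambda x$ changes the coefficient of $x^2z$ by $c\lambda$. After that, $z\mapsto z+\nu xy$ changes the coefficient of $x^2y^2$ by $\nu^2+c\nu$ and keeps that of $x^2z$. So both can be removed, and (a) gives $E_7$.

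\smallskip
\textbf{The converse.} Every entry of Table~\ref{table} visibly satisfies \eqref{star}. We first check that it defines an RDP $R'=\bar k[[x,y,z]]/(f)$. The $E$-rows are in Artin's list \cite{Art77}. Over $\bar k$, the substitutions above turn $G_2$ into $E_6$ and $F_4$ into $E_7$.

In the rows $B$, $C$ and $D$ the singularity is isolated, as one sees from $f$, $f_x$, $f_y=xz$ and $f_z=xy$. Take the square root of the quadratic part as the coordinate $z$. Then $x$ is a simple factor of the cubic part of $f(x,y,0)$. An isolated double point with tangent cone $z^2$ and this property is an RDP of type $D$ \cite[\S24]{Lip69}.

By faithful flatness, $R=S/(f)$ is normal and $H^2_\m(R)\subset H^2_\m(R')$. Let $V$ be a resolution of $\Spec R$, and let $V'$ be a resolution of $\Spec R'$ mapping to $V$. By the dual of $H^1(V,\omega_V)=0$, the map $H^1(V,\sO_V)\to H^2_\m(R)$ is injective. Its composite to $H^2_\m(R')$ factors through $H^1(V',\sO_{V'})=0$. So $R$ is rational.
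\end{proof}

\subsection{Proofs of the main theorems}

\begin{prop}\label{sporadic}
Suppose that $R$ is complete and $F$-finite, $k$ is separably closed, and $p\le5$. Then $(X,\Delta)$ is sporadic if and only if it is klt and rigid and all nonzero coefficients of $\Delta$ equal $1/2$.
\end{prop}
\begin{proof}
Consider a cyclic Galois cover $\nu\colon X'=\Spec R'\to X$ of degree $r\mid p-1$, with $X'$ normal and $K_{X'}=\nu^*(K_X+\Delta)\sim0$. The ring $(R',\m')$ is local with residue field $k$. It is klt if and only if $(X,\Delta)$ is klt \cite[2.43]{Kol13}. Taking norms gives $r(K_X+\Delta)\sim0$, so there is a map $\varphi$ of level one with $\Theta_\varphi=\Delta$.

Since $\nu$ is separable, $\varphi$ extends uniquely to a map $\varphi'$ on $K(X')$, and $\Theta_{\varphi'}=0$ by the ramification formula \cite{ST14}. By uniqueness, $\varphi'$ commutes with the Galois group. Averaging shows that $1\in\varphi(R)$ if and only if $1\in\varphi'(R')$, and that $1\in\varphi(\m)$ if and only if $1\in\varphi'(\m')$. So $(X,\Delta)$ is rigid if and only if $(X',0)$ is rigid. With Proposition~\ref{forms}, this shows that sporadic pairs are klt and rigid.

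Conversely, let $(X,\Delta)$ be klt and rigid, with coefficients $1/2$. Let $r\mid p-1$ be minimal such that $r(K_X+\Delta)=\dv h$ for some $h$. Let $X'$ be the normalization of $X$ in $K(X)(h^{1/r})$. This is a cover as above, and its group acts on a generator of $\omega_{R'}$ by a faithful character. The ring $R'$ is Gorenstein, klt and rigid. It is not regular by Lemma~\ref{rigid}, so it is an RDP satisfying \eqref{star}.

By Proposition~\ref{forms}, $R'$ is in Table~\ref{table} and the action is diagonal. Let a generator act by $(\lambda_x,\lambda_y,\lambda_z)$. All monomials of $f$ then have the same character.

For $p=3$ and $r=2$, this forces $\lambda_x=1$, and also $\lambda_y=1$ except in the row $E_6$. Faithfulness on the generator $dx\wedge dy/z$ means that $\lambda_y\lambda_z=-1$. For $p=5$, it forces $\lambda_x=\lambda_y=\pm1$ and $\lambda_z^2=\lambda_x$. These are exactly the groups in the definition of a sporadic pair.
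\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
All conditions are unchanged by passing to $\widetilde R$, so we work in Setting~\ref{set}.

If $(E,\Delta_E)$ is split, then $(X,\Delta)$ is sharply $F$-pure by Proposition~\ref{lift}. A sporadic pair is klt, sharply $F$-pure and not strongly $F$-regular, by Proposition~\ref{sporadic} and Lemma~\ref{rigid}.

Conversely, let $(X,\Delta)$ be sharply $F$-pure. In type (CY), $(E,\Delta_E)$ is split by Lemma~\ref{restrict}. In type (F), it is split by Proposition~\ref{good} if $(E,\Delta^0_E)$ is split. Otherwise $(X,\Delta)$ is sporadic by Propositions~\ref{bad} and~\ref{sporadic}. This proves the equivalence in (I).

Suppose that $(X,\Delta)$ is klt and $(E,\Delta_E)$ is split. For the splitting $\varphi$ of Proposition~\ref{lift}, the pair $(X,\Theta_\varphi)$ is not klt, so $\Theta_\varphi\ne\Delta$. As $X$ is $\Q$-factorial, $\Theta_\varphi\ge\Delta+\varepsilon\dv f$ for some $0\ne f\in\m$ and $\varepsilon>0$. By Lemma~\ref{sfr}, $(X,\Delta)$ is strongly $F$-regular. In particular, the two cases of (I) exclude each other.

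A strongly $F$-regular pair is klt \cite{HW02}, sharply $F$-pure and not sporadic. So (I) gives the other implication in (II). The optimality of $1/2$ is Example~\ref{sharp} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{bc} we may assume that $R=\widetilde R$. The rings in Table~\ref{table} are $F$-pure, by Fedder's criterion over $\bar k$ and Lemma~\ref{bc}.

Assume first that $R$ is $F$-finite. Suppose that $R$ is $F$-pure and not in the table. Then $X$ is lc, so $(X,0)$ has a core, and $(E,\Delta_E)$ is split by Theorem~\ref{B}. By Theorem~\ref{C}, the exceptional curve of $Y\to X$ is nodal. It consists of $E$ with a chain of lines of determinant $n_P$ attached at each marked point $P$. The coefficient of $\Delta_E$ at $P$ is $1-1/n_P$. So this curve is of one of the types (1)--(6).

It remains to contract $(-1)$-curves. Types (1) and (5) are preserved by such contractions. In types (2) and (3), negative definiteness gives $E^2<-\sum1/n_P\le-1$ on $Y$, so $Y$ is already minimal. The same is true in type (6). In type (4), a curve meeting two $(-2)$-lines is never a $(-1)$-curve, again by negative definiteness. So the type is preserved, and $Z$ is as stated.

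Conversely, let $Z$ be as in (1)--(6). If $Z$ is irreducible with a node, blow up the node to obtain a cycle. In type (1), contract all components but one. In types (2) and (3), contract the arms. In type (4), contract the four end lines. Performed from the free ends, these contractions are negative for the canonical divisor plus the reduced exceptional curve. So they exist and preserve the dlt property. We obtain a core of $(X,0)$, and $(E,\Delta_E)$ is split by Theorem~\ref{C}. By Proposition~\ref{lift}, $R$ is $F$-pure.

In general we use the gamma construction of Hochster and Huneke, in the form \cite[Theorem 3.4]{Mur}. It gives a flat local map $R\to R'$ such that $R'$ is $F$-finite and normal, with completion $R\,\widehat\otimes_k\,k'$ for a purely inseparable extension $k'/k$. It can be chosen so that the minimal resolution stays regular and $Z$ stays reduced. Intersection numbers and Euler characteristics of the components are unchanged. So the resolution stays minimal, and the conditions on $Z$ are the same for $R$ and $R'$. By Lemma~\ref{bc}, so is $F$-purity. Finally, if the completion of $R'$ is in Table~\ref{table}, then $R$ is an RDP satisfying \eqref{star}. It is then in Table~\ref{table} by Proposition~\ref{forms}.
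\end{proof}

\begin{eg}\label{sharp}
Let $k$ be algebraically closed of characteristic $5$. Put $X=\Spec k[[x,y]]$ and $D=\dv(x^3+y^5+xy^4)$, and let $c$ be rational with $2/5\le c<1/2$. The pair $(X,\frac12D)$ is sporadic, hence sharply $F$-pure. So $(X,cD)$ is strongly $F$-regular by Lemma~\ref{sfr}. The blow-up with weights $(5,3)$ is a core of $(X,cD)$, with
\[
(E,\Delta_E)=\bigl(\PP^1,\tfrac23P_1+\tfrac45P_2+cP_3\bigr).
\]
The proof of the three-point criterion in Theorem~\ref{C} is valid for all coefficients in $[0,1]$. Here it requires $j_1<q/3$, $j_2<q/5$ and $j_3<3q/5$. The digits of these integers at $5^{e-1}$ are at most $1$, $0$ and $2$, so they cannot add up to $4$. Thus $(E,\Delta_E)$ is not split, and both parts of Theorem~\ref{B} fail for $(X,cD)$.
\end{eg}

\begin{eg}\label{cusp}
Let $k$ be $F$-finite of characteristic $2$, let $a\in k\setminus k^2$, and put
\[
R=k[[x,y,z]]/\bigl(z^2+(x^2+ay^2)z+y^5\bigr).
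\]
This is an isolated singularity. Its blow-up with weights $(1,1,2)$ is covered by the two regular charts
\[
z_1(z_1+x_1^2+a)+y=0,\qquad z_2(z_2+1+ay_2^2)+xy_2^5=0.
\]
The exceptional curve consists of two lines of self-intersection $-3$. They meet transversally in one point, with residue field $k(\sqrt a)$. So $R$ is a cusp of length two in the sense of \cite{KS26}, and both components are geometrically reduced. However, the equation lies in $(x^2,y^2,z^2)$, so $R$ is not $F$-pure. This agrees with Theorem~\ref{A}, because the two lines become tangent over $\bar k$. Thus the criterion in \cite[Remark 4.4(1)]{KS26} must also require the intersection points to be separable over $k$.
\end{eg}

\end{document}
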